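\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Spectral cluster estimates by integration by parts]
{Spectral cluster estimates on manifolds with boundary by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Our aim in this note is to derive Sogge's sharp $L^\infty$ bound for
Dirichlet spectral clusters from two applications of the divergence
theorem. Let $(M,g)$ be a smooth compact Riemannian manifold of dimension
$n\ge2$ with boundary $\partial M$, and let $\Delta$ be its
Laplace--Beltrami operator. We fix a real orthonormal basis $\{e_j\}$ of
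$L^2(M)$ with
\[
(\Delta+\lambda_j^2)e_j=0,\qquad e_j|_{\partial M}=0,\qquad
0\le\lambda_1\le\lambda_2\le\cdots,
\]
and write $e_j(f)=e_j\int_M fe_j$ and $\cP=\sqrt{-\Delta}$. Integrals over
$M$ are taken with respect to the Riemannian volume.

The bound $\|e_j\|_\infty=O(\lambda_j^{(n-1)/2})$ is a theorem of Grieser
\cite{G}. Sogge \cite{S2} extended it to the unit band projections
\[
\chi_\lambda f=\sum_{|\lambda_j-\lambda|\le1}e_j(f),
\]
and this is the result for which we give a new proof.

\begin{theorem}[Sogge]\label{thm1}
There is a constant $C$, depending only on $(M,g)$, such that
\begin{equation}\label{main}
\|\chi_\lambda f\|_\infty\le C\lambda^{(n-1)/2}\|f\|_2,\qquad\lambda\ge1.
\end{equation}
\end{theorem}

On closed manifolds \eqref{main} goes back to Avakumovi\'c, Levitan and
H\"ormander; see \cite{H1}, \cite{S1}, and \cite[\S3]{KTZ} for a short
semiclassical proof. When there is a boundary, Grieser and Sogge work
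separately inside and outside a boundary layer of width about
$\lambda^{-1}$. Inside they use a maximum principle. Outside they quote the
description of the reflected wave kernel, or the resulting pointwise Weyl
law, from \cite[\S17.5]{H2}, and most of the difficulty lies in these
quoted results.

A second route is to reflect across $\partial M$ and apply Smith's estimate
for Lipschitz metrics \cite{Sm}. It relies on frequency localization and
pseudodifferential operators with rough symbols. This is how the endpoint
$p=\infty$ is obtained in the work of Smith and Sogge \cite{SS} and of Gao,
Zhang and Zhang \cite{GZZ} on sharp $L^p$ bounds.

The work closest to ours is that of Christianson and Toth. In \cite{CT2}
they recover Grieser's bound for single eigenfunctions, when $n\ge3$, in
two steps. They show that a ball of radius $r\ge C\lambda^{-1}$ carries
$L^2$ mass $O(r)$, as was known on closed manifolds \cite{S3}, and they then
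apply a mean value argument. Their first step uses a microlocal
factorization of $\Delta+\lambda^2$ and estimates for boundary traces. In
\cite{CT1} they use instead a Rellich commutator and an induction on scales.
This gives the mass bound on convex planar domains for
$r=\lambda^{-\theta}$, $\theta<1$, which stops short of the radius needed
for \eqref{main}. Unlike the present note, \cite{G}, \cite{SS}, \cite{GZZ},
\cite{CT1} and \cite{CT2} also treat Neumann conditions.

We shall keep the two-step plan of \cite{CT2}, but obtain the mass bound
from a single identity, for clusters, in all dimensions, and down to
$r=\lambda^{-1}$. The identity is of the type introduced by Morawetz
\cite{M} and applied to the Helmholtz equation by Perthame and Vega
\cite{PV}; see \cite{CDL} for variable coefficients on exterior domains.
Our vector field is the gradient of the convex function
$(r^2+|x-x_0|^2)^{1/2}$ plus a fixed inward pointing field. Fields of the
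latter kind are familiar from bounds for normal derivatives \cite{R},
\cite{HT}. The point is that the gradient is bounded uniformly in $r$ and
$x_0$, so that one fixed field gives the boundary term a favorable sign,
whatever the shape of $\partial M$ and wherever $x_0$ lies. That term can
then be discarded. As a result the proof needs no wave equation,
parametrix, Weyl law or Fourier analysis, and it does not distinguish
points near the boundary from other points. From elliptic theory we use
only that the spectrum is discrete and that each $e_j$ is smooth up to
$\partial M$.

The second theorem of \cite{S2} concerns the Bochner Riesz means
\[
S^\delta_\lambda f=\sum_{\lambda_j\le\lambda}
\bigl(1-\lambda_j^2/\lambda^2\bigr)^\delta e_j(f).
\]

\begin{theorem}[Sogge]\label{thm2}
If $\delta>(n-1)/2$, there is a constant $C$, depending only on $(M,g)$ and
$\delta$, such that
\[
\|S^\delta_\lambda f\|_p\le C\|f\|_p,\qquad
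\lambda>0,\quad 1\le p\le\infty.
\]
\end{theorem}

For completeness we deduce this from Theorem \ref{thm1} in Section 3. There
we follow the finite propagation speed argument of \cite{S2}, with Taylor's
formula in place of Bessel asymptotics, and we claim no novelty.

Throughout, $C$ and $c$ stand for positive constants which may change from
line to line. They depend only on $(M,g)$ and, in Section 3, on $\delta$.
We regard $M$ as a smooth domain in a closed Riemannian manifold
$\widetilde M$, for instance its double with any smooth extension of $g$.
We write $B(x,r)$ for the geodesic balls of $\widetilde M$, and we extend
functions on $M$ by zero.

\section{$L^\infty$ estimates for spectral clusters}

This section contains the proof of Theorem \ref{thm1}. Let $\lambda\ge1$,
and let $V_\lambda$ be the real span of the $e_j$ with
$|\lambda_j-\lambda|\le1$. We may assume that $V_\lambda\ne\{0\}$. This
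space is finite dimensional and invariant under $\Delta$, and its elements
vanish on $\partial M$. If $u\in V_\lambda$ and $\|u\|_2=1$, then
orthogonality gives
\begin{equation}\label{cluster}
\|\nabla u\|_2\le2\lambda,\qquad \|\Delta u\|_2\le4\lambda^2,\qquad
\|(\Delta+\lambda^2)u\|_2\le3\lambda .
\end{equation}
Since real and imaginary parts can be treated separately, \eqref{main}
amounts to the bound $A^2\le C\lambda^{n-1}$ for
\begin{equation}\label{A}
A=\max\bigl\{\,|u(x)|:\ x\in M,\ u\in V_\lambda,\ \|u\|_2=1\,\bigr\}.
\end{equation}
This bound follows at once from the next two propositions, the first being
applied with $r=\lambda^{-1}$.

\begin{proposition}\label{prop1}
If $u\in V_\lambda$, $\|u\|_2=1$ and $x_0\in M$, then
\begin{equation}\label{mass}
\int_{B(x_0,r)}u^2\le Cr,\qquad r\ge\lambda^{-1}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop2}
If the maximum in \eqref{A} is attained by $u$ at $x_0$, then
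\[
A^2\le C\lambda^n\int_{B(x_0,\lambda^{-1})}u^2 .
\]
\end{proposition}

\noindent{\bf Proof of Proposition \ref{prop1}:}
We may assume that $r\le1$, since otherwise \eqref{mass} is trivial. Fix a
smooth embedding $\widetilde M\subset\R^N$. It need not be isometric, but
after a dilation we may suppose that the Euclidean length $|\xi|_e$ of each
tangent vector is at least its Riemannian length $|\xi|$. The symbols
$\nabla$, $\dv$, $\Hess$ and $\langle\cdot,\cdot\rangle$ refer to $g$, while
$\partial$ denotes differentiation in $\R^N$. Put
\[
\rho(x)=\bigl(r^2+|x-x_0|_e^2\bigr)^{1/2},\qquad w=r^2\rho^{-3}.
\]
Then $r\le\rho\le C$ on $M$. On $B(x_0,r)$ we have $\rho\le Cr$, and hence
$w\ge c/r$. Our goal is therefore to bound $\int_M wu^2$.

We first choose the multiplier. We have $|\partial_k\rho|\le1$ and
\[
\sum_{k,l}\partial_k\partial_l\rho\;\xi_k\xi_l
=\frac{\rho^2|\xi|_e^2-((x-x_0)\cdot\xi)^2}{\rho^3}\ge w|\xi|_e^2 .
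\]
The coordinates $x_k$ are fixed smooth functions on $M$, and by the chain
rule
\[
\nabla\rho=\sum_k\partial_k\rho\,\nabla x_k,\qquad
\Hess\rho=\sum_{k,l}\partial_k\partial_l\rho\;dx_k\otimes dx_l
+\sum_k\partial_k\rho\,\Hess x_k .
\]
Thus $|\nabla\rho|\le C_0$ and $\Hess\rho\ge(w-C)g$, with constants
independent of $r$ and $x_0$. Let $\nu$ be the outward unit normal, and fix
once and for all a smooth vector field $Y$ on $M$ which equals $-C_0\nu$ on
$\partial M$. Set
\[
X=\nabla\rho+Y,\qquad a=\tfrac12\dv X-w .
\]
Then
\begin{equation}\label{X}
|X|\le C,\qquad
\langle\nabla_\xi X,\xi\rangle\ge(w-C)|\xi|^2,\qquad
\langle X,\nu\rangle\le0\ \text{ on }\partial M .
\end{equation}
As functions of $(x-x_0,r)\in\R^{N+1}\setminus\{0\}$, $\rho$ and $w$ are
smooth and homogeneous of degrees $1$ and $-1$. Hence
$\partial^\alpha\rho=O(\rho^{1-|\alpha|})$ and
$\partial^\alpha w=O(\rho^{-1-|\alpha|})$. Since
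$a=\frac12\Delta\rho-w+\frac12\dv Y$ and $\rho\le C$, the chain rule gives
$|a|\le C\rho^{-1}$ and $|\Delta a|\le K^2\rho^{-3}$, where $K\ge1$ is
independent of $r$, $x_0$ and $\lambda$. It is enough to prove \eqref{mass}
for $r\ge K/\lambda$, because a smaller radius can be increased to
$K/\lambda$ at the cost of a factor $K$. For such $r$,
\begin{equation}\label{a}
|a|\le C\lambda,\qquad |\Delta a|\le\lambda^2w .
\end{equation}

Now write $F=(\Delta+\lambda^2)u$ and $L=|\nabla u|^2-\lambda^2u^2$. The
product rule, together with
$\langle\nabla(Xu),\nabla u\rangle
=\langle\nabla_{\nabla u}X,\nabla u\rangle+\frac12X|\nabla u|^2$, gives
\begin{align*}
\dv\bigl((Xu)\nabla u-\tfrac12LX\bigr)
&=F\,Xu+\langle\nabla_{\nabla u}X,\nabla u\rangle-\tfrac12L\dv X,\\
\dv\bigl(au\nabla u-\tfrac12u^2\nabla a\bigr)
&=F\,au+aL-\tfrac12u^2\Delta a .
\end{align*}
We add these and integrate over $M$. By the choice of $a$, the terms
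containing $L$ on the right add up to $-wL$. On $\partial M$ we have $u=0$
and $\nabla u=(\partial_\nu u)\nu$. The divergence theorem therefore yields
\begin{multline}\label{identity}
\int_M\bigl(\lambda^2w-\tfrac12\Delta a\bigr)u^2
=\frac12\int_{\partial M}\langle X,\nu\rangle(\partial_\nu u)^2\\
+\int_M\bigl(w|\nabla u|^2-\langle\nabla_{\nabla u}X,\nabla u\rangle\bigr)
-\int_MF\,(Xu+au).
\end{multline}
The boundary term is nonpositive. Using \eqref{X}, \eqref{a} and then
\eqref{cluster}, we get
\[
\frac{\lambda^2}2\int_Mwu^2
\le C\|\nabla u\|_2^2+C\|F\|_2\bigl(\|\nabla u\|_2+\lambda\bigr)
\le C\lambda^2 .
\]
Since $w\ge c/r$ on $B(x_0,r)$, this proves \eqref{mass}. \qed

\bigskip

\noindent{\bf Proof of Proposition \ref{prop2}:}
We apply the classical proof of the mean value inequality to $v=u^2$
(compare \cite{Ma}, where this is done at the maximum of an eigenfunction).
Both $v$ and $\nabla v$ vanish on $\partial M$, so the extension of $v$ by
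zero is $C^1$ on $\widetilde M$ and has a Lipschitz gradient. Because
$\Delta u\in V_\lambda$, the definition of $A$ and \eqref{cluster} give
$|\Delta u|\le4\lambda^2A$. Consequently
\[
0\le v\le A^2=v(x_0),\qquad
\Delta v\ge2u\Delta u\ge-8\lambda^2A^2\quad\text{a.e.\ on }\widetilde M .
\]
In geodesic polar coordinates about $x_0$, the volume element of
$\widetilde M$ has the form $\Theta(s,\omega)s^{n-1}ds\,d\omega$ for
$s\le c$, where $\Theta(0,\omega)=1$ and $|\partial_s\Theta|\le C$. Let
$h(s)=\int_{S^{n-1}}v\,\Theta\,d\omega$. By the divergence theorem on
$B(x_0,s)$,
\[
h'(s)=s^{1-n}\int_{B(x_0,s)}\Delta v
+\int_{S^{n-1}}v\,\partial_s\Theta\,d\omega
\ge-C(\lambda^2s+1)A^2 .
\]
As $h(0)=|S^{n-1}|A^2$, there is an $\varepsilon\in(0,1)$, depending only
on $(M,g)$, such that $h(s)\ge h(0)/2$ for $s\le\varepsilon/\lambda$. Hence
\[
\int_{B(x_0,\lambda^{-1})}u^2
\ge\int_0^{\varepsilon/\lambda}h(s)s^{n-1}\,ds\ge c\lambda^{-n}A^2 .
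\]
This proves the proposition, and with it Theorem \ref{thm1}. \qed

\section{Bounds for Bochner Riesz means}

We turn to Theorem \ref{thm2}. With $m(\tau)=(1-\tau^2)_+^\delta$, the
operator $S^\delta_\lambda=m(\cP/\lambda)$ has the symmetric kernel
$S^\delta_\lambda(x,y)=\sum_jm(\lambda_j/\lambda)e_j(x)e_j(y)$. For
$\lambda\le1$ this is bounded by the fixed finite sum
$\sum_{\lambda_j\le1}\|e_j\|_\infty^2$. By Schur's test, the theorem thus
reduces to the following estimate.

\begin{proposition}\label{prop3}
If $\delta>(n-1)/2$, then
\[
\int_M|S^\delta_\lambda(x,y)|\,dy\le C,\qquad x\in M,\quad\lambda\ge1 .
\]
\end{proposition}

The proof uses two facts about $\cP$. The first is that
\begin{equation}\label{band}
\sum_{|\lambda_j-\mu|\le1}e_j(x)^2\le C\mu^{n-1},\qquad\mu\ge1,
\end{equation}
which is Theorem \ref{thm1} applied to
$f=\sum_{|\lambda_j-\mu|\le1}e_j(x)e_j$. The second is the finite
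propagation speed of the Dirichlet wave equation: $\cos(t\cP)f$ is
supported within distance $|t|$ of the support of $f$. This is a standard
consequence of the energy inequality; see \cite[\S17.5]{H2}.

To decompose $m$, fix an even Schwartz function $\phi$ whose Fourier
transform is supported in $(-1,1)$ and equals $1$ near the origin, and let
\[
m_T(\tau)=\int_{\R} m(\tau-\sigma/T)\,\phi(\sigma)\,d\sigma,\qquad T\ge1 .
\]
Each $m_T$ is an even Schwartz function with Fourier transform supported in
$(-T,T)$.

\begin{lemma}\label{lemma}
For $T\ge1$ and $\tau\ge0$,
\[
|m(\tau)-m_T(\tau)|\le CT^{-\delta}\bigl(1+T|1-\tau|\bigr)^{-n}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lemma}:}
Let $s=|1-\tau|$. For every real $\sigma$ we have
$0\le m(\tau-\sigma)\le C(s+|\sigma|)^\delta$. If $s\le1/T$, it follows that
$m(\tau)$ and $m_T(\tau)$ are both $O(T^{-\delta})$, which suffices.

Suppose that $s>1/T$. Fix an integer $\ell\ge n+\delta$, and let $q$ be the
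Taylor polynomial of degree $\ell-1$ of $\sigma\mapsto m(\tau-\sigma)$ at
$\sigma=0$. For $|\sigma|\le s/2$ we have
$|m^{(k)}(\tau-\sigma)|\le Cs^{\delta-k}$, $0\le k\le\ell$, and so
\[
|m(\tau-\sigma)-q(\sigma)|\le Cs^{\delta-\ell}|\sigma|^\ell .
\]
This remains true for $|\sigma|>s/2$, since there the right side dominates
$m(\tau-\sigma)$ and each monomial of $q$. The moments of $\phi$ of
positive order vanish, so $\int q(\sigma/T)\phi(\sigma)\,d\sigma=m(\tau)$.
Therefore
\[
|m(\tau)-m_T(\tau)|\le Cs^{\delta-\ell}T^{-\ell}\le CT^{-\delta}(Ts)^{-n},
\]
as required. \qed

\bigskip

\noindent{\bf Proof of Proposition \ref{prop3}:}
Choose $J$ with $2^J\le\lambda<2^{J+1}$, and write $m=\sum_{k=0}^{J+1}G_k$,
where
\[
G_0=m_1,\qquad G_k=m_{2^k}-m_{2^{k-1}}\quad(1\le k\le J),\qquad
G_{J+1}=m-m_{2^J}.
\]
Fix $k$, put $T=2^k$, and let $H_k(x,y)$ be the kernel of
$G_k(\cP/\lambda)$. By the lemma, or by the rapid decay of $m_1$ when
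$k=0$,
\[
|G_k(\tau)|\le CT^{-\delta}(1+T|1-\tau|)^{-n},\qquad\tau\ge0 .
\]
Let $b=\lambda/T$, so that $1/2\le b\le\lambda$. Every $\lambda_j$ lies
within distance $1$ of an integer $\mu\ge1$, and
$\mu\le\lambda(1+|\lambda-\mu|/b)$. Orthogonality and \eqref{band} thus
give
\begin{align*}
\int_M|H_k(x,y)|^2\,dy&=\sum_j|G_k(\lambda_j/\lambda)|^2e_j(x)^2\\
&\le CT^{-2\delta}\lambda^{n-1}\sum_{\mu=1}^\infty
\bigl(1+|\lambda-\mu|/b\bigr)^{-n-1}
\le CT^{-2\delta-1}\lambda^n .
\end{align*}

Moreover, $H_k(x,\cdot)$ is supported in a set of volume at most
$C(T/\lambda)^n$. For $k=J+1$ this is clear, because $T>\lambda$. For
$k\le J$ we have
\[
G_k(\cP/\lambda)=\frac1{2\pi}\int_{-T}^{T}\widehat G_k(t)
\cos(t\cP/\lambda)\,dt,
\]
so finite propagation speed confines the support to $B(x,T/\lambda)$. By
the Cauchy--Schwarz inequality,
\[
\int_M|H_k(x,y)|\,dy\le C(T/\lambda)^{n/2}\,T^{-\delta-1/2}\lambda^{n/2}
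=C\,2^{-k(\delta-(n-1)/2)} .
\]
Since $\delta>(n-1)/2$, the sum of these bounds over $k$ is bounded
independently of $\lambda$. \qed

\end{document}
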